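\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Rs}{{\R^d}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tp}{\mathfrak t}
\newcommand{\mean}{\mathfrak m}
\newcommand{\pe}{\mathcal L}
\newcommand{\Et}{\mathcal E^{top}_\pe}
\newcommand{\Ape}{\mathcal A_\pe}
\newcommand{\Cpe}{C_\pe(\R^d)}
\newcommand{\Cc}{\mathcal C}

\title[Bragg spectrum and Chern numbers]{Bragg spectrum and Chern numbers of aperiodic solids by reduction to a crystal}
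\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exterior products of topological Bragg peaks define $K$-theory classes of an aperiodic solid, and a theorem of Kellendonk gives their Chern numbers. We present a short proof of this theorem, in all dimensions and degrees. Additivity in the wave vectors reduces it to a single periodic structure, for which the class can be written down. The duality between Chern cocycles and the Connes Thom isomorphism, on which the original proof rests, is not needed.
\end{abstract}

\maketitle

\section{Introduction}

What do the Bragg peaks of a solid say about its electrons? In a crystal, $d$ independent Bragg peaks span a cell of a reciprocal lattice, and the volume of this cell divided by $(2\pi)^d$ is the density of states carried by one band of the corresponding lattice. Kellendonk \cite{K} has shown that this relation survives in an aperiodic solid, where there are no bands, and that it extends from the density of states to Chern numbers.

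Let $\pe$ be the spatial structure of a $d$-dimensional solid, $\Ape$ its algebra of observables and $\Et\subset\Rs$ its group of topological eigenvalues. For $0\le n\le d$ Kellendonk constructs a homomorphism $\Phi$ and proves that the diagram
\begin{equation}\label{eq-intro}
\begin{array}{ccc}
\Lambda^n\Et & \stackrel{\Phi}\longrightarrow & K_{n+d}(\Ape)\\[2pt]
\downarrow & & \downarrow\\[2pt]
\Lambda^n\Rs & \stackrel{D}\longrightarrow & \Lambda^{d-n}\R^d
\end{array}
\end{equation}
commutes \cite[Theorem~5.4]{K}. Up to normalisation, the left arrow comes from the inclusion of $\Et$, the right arrow computes the Chern numbers of degree $d-n$, and $D$ is Poincar\'e duality. For $n=d$ the right arrow is the trace per unit volume, whose image is Bellissard's gap-labelling group \cite{Bel}.

The proof in \cite{K} cuts (\ref{eq-intro}) into two squares. The first is established by a Jacobian calculation on representatives of Bott elements. The second compares the Chern numbers of an \emph{arbitrary} class with those of its image under the Connes Thom isomorphism. It is obtained by iterating two duality theorems of Schulz-Baldes and Stoiber \cite[Theorems~4.5.2 and 4.5.3]{SS}, which go back to Elliott, Natsume and Nest \cite{ENN1}; see \cite{Y} for another approach to this duality. For $n=d\le 3$ and finite local complexity, \cite[Section~6]{K} derives a second proof from the cohomological results of Akkermans, Don, Rosenberg and Schochet \cite{ADRS}. The one-dimensional case is related to earlier work of Itz\'a-Ortiz \cite{IO}.

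We show that the theorem is a formal consequence of the case of a crystal. The reason is that both ways around (\ref{eq-intro}) are additive in each wave vector, and that neither depends on the solid. They therefore make sense for \emph{all} $n$-tuples of wave vectors, Bragg peaks or not. With this freedom, any tuple can be expanded into linearly independent ones, and a linearly independent tuple describes a periodic structure. After a linear change of coordinates one example remains, and there the class is the tensor product of a projection of trace one with a Bott element. Besides classical facts about products in $K$-theory we only use the existence and naturality of the Connes Thom isomorphism. In particular the mean on the solid need not be faithful, as it is assumed to be in the duality theorems quoted in \cite{K}. We do not reprove these more general theorems.

The reduction just described is the contribution of this note, and the tools which go into it are known. Studying the Connes Thom isomorphism by rescaling the action is an established technique \cite{ENN2,Y}. Lemma~\ref{lem-circle} is the simplest instance of Connes' trace formula \cite{C}; we prove it directly. The description of the $K$-theory of a torus as an exterior algebra is classical, and its cohomological counterpart was applied to eigenvalues of tilings in \cite{BKS}.

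Section~\ref{sec-setting} fixes the setting and lists the results we quote. Section~\ref{sec-def} draws two consequences from naturality, and Section~\ref{sec-crystal} treats the crystal. The reduction and the main result, Theorem~\ref{thm-main}, are in Section~\ref{sec-main}.

\section{The solid and its topological invariants}\label{sec-setting}

We fix a basis $e_1,\dots,e_d$ of $\R^d$ spanning a cell of volume $1$, with dual basis $e^1,\dots,e^d$ and orientation $e=e_1\wedge\dots\wedge e_d$. Throughout, $0\le n\le d$ and
\[
m=d-n,\qquad \epsilon_m=(-1)^{m(m-1)/2}.
\]
The Poincar\'e isomorphism $D^e:\Lambda^n\Rs\to\Lambda^m\R^d$ is defined by $\langle D^e(v),w\rangle=\langle v\wedge w,e\rangle$ for $w\in\Lambda^m\Rs$. We write $\T=\R/\Z$ and $z(t)=e^{2\pi i t}$.

\subsection{Pattern equivariant functions}
A decorated Delone set $\pe\subset\R^d$ gives rise to the algebra $\Cpe$ of pattern equivariant functions, and averaging along a van Hove sequence gives a mean $\mean$ on it \cite[Section~2]{K}. All we need to know is that $\Cpe$ is a unital $C^*$-algebra of bounded uniformly continuous functions on $\R^d$, that it is preserved by the translations $\alpha_x f=f(\cdot+x)$, and that $\mean$ is an invariant state. The algebra of observables and the group of topological eigenvalues are
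\[
\Ape=\Cpe\rtimes_\alpha\R^d,\qquad \Et=\{k\in\Rs:\chi_k\in\Cpe\},
\]
where $\chi_k(x)=e^{i\langle k,x\rangle}$.

\subsection{Chern cocycles}
Let $A$ be a unital commutative $C^*$-algebra with a continuous $\R^d$-action $\alpha$ and an invariant state $\mean$. The Schwartz functions on $\R^d$ with values in the smooth elements of $A$, with the product
\[
(F_1F_2)(x)=\int F_1(y)\,\alpha_y(F_2(x-y))\,dy,
\]
form a dense subalgebra of $A\rtimes_\alpha\R^d$ which has the same $K$-theory \cite{Sch}. On it we have the dual trace, the dual differential and the Chern cocycle,
\begin{gather*}
\tp(F)=\mean(F(0)),\qquad \hat\delta F(x)=-iF(x)\otimes x,\\
\ch^{(m)}(F_0,\dots,F_m)=c_m\,(\tp\otimes\id)(F_0\,\hat\delta F_1\cdots\hat\delta F_m)\in\Lambda^m\R^d\otimes\C,
\end{gather*}
with $c_{2l}=(2\pi i)^l/l!$ and $c_{2l+1}=i(\pi i)^l/(2l+1)!!$. Connes' pairing $\langle\ch^{(m)},\cdot\rangle$ with $K_m(A\rtimes_\alpha\R^d)$ evaluates the cocycle on $(q,\dots,q)$ for a projection $q$, and on $(u^*,u,\dots,u^*,u)$ for a unitary $u$, after scalar parts have been subtracted.

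For the trivial action of $\R^m$ on $\C$ we identify the crossed product with $C_0(\R^m)$ through $\hat F(\xi)=\int e^{2\pi i\,\xi\cdot x}F(x)\,dx$. Then $\tp$ is the Lebesgue integral, the components of $\hat\delta$ are $-\frac1{2\pi}\partial_{\xi_l}$, and the coefficient of $e_1\wedge\dots\wedge e_m$ in $\ch^{(m)}$ is
\begin{equation}\label{eq-classical}
\frac{c_m}{(-2\pi)^m}\int f_0\,df_1\wedge\dots\wedge df_m .
\end{equation}
This is the normalisation prescribed in \cite[Section~5.2]{K}.\footnote{Some formulas displayed there have to be adjusted to it. The constant $c_m$ is omitted from the basis-free cocycle. The dual derivation appears once as $-\frac1{2\pi}\partial_s e^{isx}|_{s=0}$ and once as $+ix$; the normalisation requires the first expression, with $e^{2\pi isx}$ in place of $e^{isx}$.}

\subsection{Products in $K$-theory}\label{sec-products}
We use the external product $K_i(A)\times K_j(A')\to K_{i+j}(A\otimes A')$ \cite[Section~4.7]{HR}. It is natural, biadditive, associative and graded commutative. For a projection $p\in A$, the class $[p]\times y$ is the image of $y$ under $f\mapsto p\otimes f$. If $A$ is commutative and unital, composing with multiplication makes $K_*(A)$ a graded commutative ring.

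On an oriented $m$-manifold the pairing with (\ref{eq-classical}) is the integral of the usual even or odd Chern character. We call it the Chern number. For $m=1$ it is the winding number, and for $m=2$ it is $\frac i{2\pi}\int\Tr(q\,dq\wedge dq)$. The Chern character is multiplicative \cite[Chapter~V]{Kar}; this fixes the sign convention for the product of two odd classes.

Let $\beta\in K_1(C_0(\R))$ be the class of winding number $1$. By Bott periodicity $y\mapsto\beta\times y$ is an isomorphism. Hence $\beta^{\times m}$ generates $K_m(C_0(\R^m))$ and $\beta\times[z]$ generates $K_0(C_0(\R\times\T))$. Both have Chern number $1$.

\subsection{The Connes Thom isomorphism}
\begin{theorem}[Connes \cite{C}, see also {\cite[Section~10.2]{Bla}}]\label{thm-Connes}
For $C^*$-algebras $A$ with a continuous $\R$-action $\alpha$ there are isomorphisms $\phi_\alpha:K_i(A)\to K_{i+1}(A\rtimes_\alpha\R)$ which are natural with respect to equivariant morphisms. If $\alpha$ is trivial, so that $A\rtimes_\alpha\R=C_0(\R)\otimes A$, then $\phi_\alpha(y)=\beta\times y$.
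\end{theorem}
The last sentence fixes the sign of $\phi_\alpha$ in each degree. These are the signs of \cite{K}, where $[1]$ is sent to $\beta$ and $[z]$ to a class of positive trace (see Lemma~\ref{lem-circle} for the latter).

If $\alpha$ is an action of $\R^d$, let $\alpha_l$ be its restriction to $\R e_l$. We write $A\rtimes_\alpha\R^d$ as an iterated crossed product and put $\phi^e_\alpha=\phi_{\alpha_d}\circ\dots\circ\phi_{\alpha_1}$. For $A$ as in the definition of the Chern cocycle, the quantity to be computed is
\[
\Cc_\alpha(y):=\epsilon_m\,\langle\ch^{(m)},\phi^e_\alpha(y)\rangle,\qquad y\in K_n(A).
\]
An equivariant morphism $j:A\to A'$ which preserves the states induces a morphism of crossed products which preserves $\tp$ and commutes with $\hat\delta$. Therefore
\begin{equation}\label{eq-nat}
\Cc_{\alpha'}(j_*y)=\Cc_\alpha(y).
\end{equation}

\section{Deforming the action}\label{sec-def}

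For an $\R^d$-action $\alpha$ on $A$ and a real $d\times d$ matrix $g$, let $\alpha g$ be the action $x\mapsto\alpha_{gx}$. A continuous path of matrices $(g_s)_{s\in[0,1]}$ defines an action $\gamma$ on $IA=C([0,1],A)$ by $(\gamma_xf)(s)=\alpha_{g_sx}(f(s))$. Evaluation at $s$ induces a morphism $\ev_s:IA\rtimes_\gamma\R^d\to A\rtimes_{\alpha g_s}\R^d$.

\begin{lemma}\label{lem-def}
Given $y\in K_i(A)$ there is exactly one $\tilde y\in K_{i+d}(IA\rtimes_\gamma\R^d)$ with ${\ev_0}_*\tilde y=\phi^e_{\alpha g_0}(y)$. It satisfies ${\ev_s}_*\tilde y=\phi^e_{\alpha g_s}(y)$ for all $s$.
\end{lemma}
\begin{proof}
The evaluations $IA\to A$ all induce the same isomorphism in $K$-theory. By Theorem~\ref{thm-Connes}, each ${\ev_s}_*$ is then an isomorphism too, and $\tilde y$ is the image under $\phi^e_\gamma$ of the constant extension of $y$.
\end{proof}

\begin{cor}\label{cor-product}
Let $\alpha$ be an $\R$-action on $A$ and $A'$ a commutative $C^*$-algebra. Then $\phi_{\alpha\otimes\id}(y\times y')=\phi_\alpha(y)\times y'$ for $y\in K_*(A)$ and $y'\in K_*(A')$.
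\end{cor}
\begin{proof}
Take $g_s=s$. At $s=0$ the class $\tilde y\times y'$ evaluates to $\beta\times y\times y'$. It is thus the class which Lemma~\ref{lem-def} associates to $y\times y'$. Now evaluate at $s=1$.
\end{proof}

\begin{cor}\label{cor-linear}
If $\det g>0$ then $\Cc_\alpha(y)=(\det g)^{-1}\,\Lambda^mg\,\big(\Cc_{\alpha g}(y)\big)$.
\end{cor}
\begin{proof}
The formula $\Psi_gF(x)=(\det g)^{-1}F(g^{-1}x)$ defines an isomorphism $\Psi_g:A\rtimes_{\alpha g}\R^d\to A\rtimes_\alpha\R^d$. Join $g_0=1$ to $g_1=g$ by matrices of positive determinant. Then $\Psi_{g_s}\circ\ev_s$ is a homotopy of morphisms, since it is continuous in $s$ for the $L^1$-norm on compactly supported functions. Applying it to $\tilde y$ gives
\[
\phi^e_\alpha(y)={\Psi_g}_*\,\phi^e_{\alpha g}(y).
\]
It remains to note that $\tp\circ\Psi_g=(\det g)^{-1}\tp$ and $\hat\delta\circ\Psi_g=(\Psi_g\otimes g)\circ\hat\delta$.
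\end{proof}
The displayed identity also shows that $\phi^e_\alpha$ depends on the basis only through $e$.

\section{The crystalline situation}\label{sec-crystal}

Let $\R^d$ act on $C(\T^n)$ by $\rho_xf(t)=f(t_1+x_1,\dots,t_n+x_n)$, and take the Haar integral as state. This describes a structure which is periodic in the first $n$ directions and homogeneous in the others. We compute $\Cc_\rho$ on
\[
\zeta=[z]^{\times n}\in K_n(C(\T^n)),
\]
where $\zeta=[1]$ if $n=0$.

\subsection{One dimension}
Let $B=C(\T)\rtimes_\rho\R$. Choose a real smooth function $h$ with compact support in $(0,1)$ and $\int h^2=1$, and set
\[
p(x)(t)=\sum_{l\in\Z}h(t+l)\,h(t+x+l).
\]
As the integer translates of $h$ are orthonormal, $p$ is a smooth projection in $B$ with $\tp(p)=1$. It is the projection $\Pi_u$ of \cite[Section~2.4]{K} for the lattice $\Z$.

\begin{lemma}\label{lem-circle}
$\phi_\rho([z])=[p]$.
\end{lemma}
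\begin{proof}
The class $\phi_\rho([z])$ generates $K_0(B)$, so it suffices to show that its trace is $1$. We use Lemma~\ref{lem-def} with $g_s=s$ and exhibit $\widetilde{[z]}$ by the standard formula for the suspension of a unitary.

Write $e^{2\pi ix\xi}$ for the unitary multipliers of $IC(\T)\rtimes_\gamma\R$ which implement $\gamma_x$. Bounded continuous functions $f(\xi)$ are multipliers as well, and $zf(\xi)z^*=f(\xi-s)$. For smooth compactly supported $f$ we have $\tp(z^lf(\xi))=\delta_{l0}\int f$ in $B$. Choose smooth functions $a,b:\R\to[0,1]$ with $a^2+b^2=1$, such that $a=1$ near $-\infty$ and $a=0$ near $+\infty$. Regarding them as functions of $\xi$, put
\[
R=\begin{pmatrix}a&-b\\ b&a\end{pmatrix},\qquad
u=R^*\begin{pmatrix}za\\ b\end{pmatrix},\qquad
q=uu^*,\qquad q_0=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
Since $u^*u=1$, $q$ is a projection, and
\begin{equation}\label{eq-q}
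q-q_0=R^*\begin{pmatrix}a(\xi-s)^2-a(\xi)^2&(z-1)ab\\ ab(z^*-1)&0\end{pmatrix}R .
\end{equation}
The entries of (\ref{eq-q}) are finite sums of terms $z^lf(s,\xi)$ with $f$ smooth and compactly supported. Hence $[q]-[q_0]\in K_0(IC(\T)\rtimes_\gamma\R)$.

At $s=0$ the algebra is $C_0(\R\times\T)$, with coordinates $(\xi,t)$. There $\Tr(q\,dq\wedge dq)=d(u^*du)$ and $u^*\partial_tu=2\pi i\,a^2$. The term $\partial_t(u^*\partial_\xi u)$ integrates to zero over $\T$, so the Chern number is
\[
\frac i{2\pi}\int_\R\partial_\xi(2\pi i\,a^2)\,d\xi=1 .
\]
Thus $[q]-[q_0]$ evaluates to $\beta\times[z]$ at $s=0$. By Lemma~\ref{lem-def} it evaluates to $\phi_\rho([z])$ at $s=1$, where (\ref{eq-q}) has trace $\int_\R\big(a(\xi-1)^2-a(\xi)^2\big)d\xi=1$.
\end{proof}

\subsection{Arbitrary dimension}
\begin{prop}\label{prop-crystal}
$\Cc_\rho(\zeta)=e_{n+1}\wedge\dots\wedge e_d$.
\end{prop}
\begin{proof}
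We have $C(\T^n)\rtimes_\rho\R^d=B^{\otimes n}\otimes C_0(\R^m)$. By Corollary~\ref{cor-product} and Lemma~\ref{lem-circle}, the maps $\phi_{\rho_1},\dots,\phi_{\rho_n}$ replace the factors $[z]$ of $\zeta$ one after the other by $[p]$. (The factors $[p]$ already produced are carried along by naturality under $f\mapsto p\otimes f$.) The remaining $m$ actions are trivial, and each puts a factor $\beta$ in front. These $m$ odd factors come out in reverse order, so
\[
\phi^e_\rho(\zeta)=\epsilon_m\,[p^{\otimes n}]\times\beta^{\times m}.
\]
Now $[p^{\otimes n}]\times\beta^{\times m}$ is the image of $\beta^{\times m}$ under $f\mapsto p^{\otimes n}\otimes f$. As $\tp(p)=1$, this morphism pulls the coefficient of $e_{n+1}\wedge\dots\wedge e_d$ in $\ch^{(m)}$ back to (\ref{eq-classical}). The corresponding coefficient of $\Cc_\rho(\zeta)$ is therefore $\epsilon_m^2=1$.

The other coefficients vanish by scaling. Let $g$ double the last $m$ coordinates and fix the first $n$. Then $\rho g=\rho$, so by Corollary~\ref{cor-linear} $\Cc_\rho(\zeta)$ lies in the eigenspace of $\Lambda^mg$ for the eigenvalue $\det g=2^m$. This eigenspace is spanned by $e_{n+1}\wedge\dots\wedge e_d$.
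\end{proof}

\section{From the crystal to the aperiodic solid}\label{sec-main}

\subsection{The classes defined by topological eigenvalues}
We recall the construction of \cite[Section~5.3]{K}. Represent the generator of $K_n(C_0(\R^n))$ of Chern number $1$ by a matrix valued function which is constant outside a compact subset of the open unit cube, and extend it from the cube to a periodic function $b^{(n)}$. Its class $[b^{(n)}]\in K_n(C(\T^n))$ is understood with the class of that constant subtracted, and is $[1]$ if $n=0$. For $\underline k=(k_1,\dots,k_n)$ let
\[
j_{\underline k}(f)(x)=f\Big(\frac{\langle k_1,x\rangle}{2\pi},\dots,\frac{\langle k_n,x\rangle}{2\pi}\Big),\qquad f\in C(\T^n).
\]
This morphism sends the $l$-th coordinate function to $\chi_{k_l}$, so it takes values in $\Cpe$ if all $k_l$ lie in $\Et$. One then sets
\[
\Lambda^n\varphi(k_1\wedge\dots\wedge k_n)={j_{\underline k}}_*[b^{(n)}].
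\]

\begin{lemma}\label{lem-cup}
In the ring $K_*(\Cpe)$ we have
\[
{j_{\underline k}}_*[b^{(n)}]={j_{\underline k}}_*\zeta=[\chi_{k_1}]\cdots[\chi_{k_n}].
\]
In particular $\Lambda^n\varphi:\Lambda^n\Et\to K_n(\Cpe)$ is a well-defined homomorphism.
\end{lemma}
\begin{proof}
The generator in question is $\beta^{\times n}$, and the inclusion $C_0((0,1))\subset C(\T)$ sends $\beta$ to $[z]$. Naturality of the product gives $[b^{(n)}]=\zeta$ and the formula. The product is additive in each $k_l$ because $\chi_{k+k'}=\chi_k\chi_{k'}$. It is alternating because $[\chi_k]^2$ is the image of $[z]^2$, which vanishes as $2[z]^2=0$ in $K_0(C(\T))=\Z$.
\end{proof}

\subsection{The main result}
Let $\imath:\Et\to\Rs$ be the inclusion. The map $\Phi$ of the introduction is $\phi^e_\alpha\circ\Lambda^n\varphi$.

\begin{theorem}[{\cite[Theorem~5.4]{K}}]\label{thm-main}
For every decorated Delone set $\pe\subset\R^d$ and every $0\le n\le d$ the diagram
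\[
\begin{array}{ccc}
\Lambda^n\Et & \xrightarrow{\ \phi^e_\alpha\circ\Lambda^n\varphi\ } & K_{n+d}(\Cpe\rtimes_\alpha\R^d)\\[4pt]
\big\downarrow\,{\scriptstyle (2\pi)^{-n}\Lambda^n\imath} & & \big\downarrow\,{\scriptstyle\epsilon_{d-n}\langle\ch^{(d-n)},\,\cdot\,\rangle}\\[4pt]
\Lambda^n\Rs & \xrightarrow{\ \ D^e\ \ } & \Lambda^{d-n}\R^d
\end{array}
\]
commutes.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-cup} we have to show that, for $k_1,\dots,k_n\in\Et$,
\begin{equation}\label{eq-claim}
\Cc_\alpha\big([\chi_{k_1}]\cdots[\chi_{k_n}]\big)=(2\pi)^{-n}D^e(k_1\wedge\dots\wedge k_n).
\end{equation}

\emph{Removing the solid.} Let $AP$ be the $C^*$-algebra of almost periodic functions, that is, the closed span of all $\chi_k$, $k\in\Rs$, with the translation action and the Bohr mean. The closed span $A$ of the $\chi_k$ with $k\in\Et$ is an invariant subalgebra of both $\Cpe$ and $AP$. The two means agree on $A$, because an invariant state vanishes on $\chi_k$ for $k\neq0$. The class in (\ref{eq-claim}) comes from $K_n(A)$, so by (\ref{eq-nat}) we may compute the left hand side in $AP$. There we prove (\ref{eq-claim}) for all $k_1,\dots,k_n\in\Rs$.

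\emph{Making the wave vectors independent.} Both sides of (\ref{eq-claim}) are additive in each $k_l$. Write $k_l=(k_l+\lambda e^l)-\lambda e^l$ and expand. For large $\lambda$ each of the $2^n$ resulting tuples is linearly independent, since after division by $\lambda$ it tends to $(e^1,\dots,e^n)$. We may thus assume that $k_1,\dots,k_n$ are linearly independent.

\emph{Changing coordinates.} Complete the vectors $v^l=k_l/2\pi$ to a basis $v^1,\dots,v^d$ of $\Rs$. We may assume that it is positively oriented, since replacing $k_1$ by $-k_1$ changes the sign of both sides (if $n=0$, take $v^l=e^l$). Let $v_1,\dots,v_d$ be the dual basis and define $g$ by $ge_l=v_l$. The morphism $j_{\underline k}:C(\T^n)\to AP$ intertwines $\rho$ with $\alpha g$. It preserves the states, because it sends non-constant characters to non-constant plane waves. Corollary~\ref{cor-linear}, equation (\ref{eq-nat}) and Proposition~\ref{prop-crystal} give
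\[
\Cc_\alpha({j_{\underline k}}_*\zeta)
=(\det g)^{-1}\Lambda^mg\,\big(\Cc_\rho(\zeta)\big)
=(\det g)^{-1}\,v_{n+1}\wedge\dots\wedge v_d .
\]
Since $e=(\det g)^{-1}v_1\wedge\dots\wedge v_d$, the last expression equals $D^e(v^1\wedge\dots\wedge v^n)$, which is the right hand side of (\ref{eq-claim}).
\end{proof}

For $n=d$ the cocycle $\ch^{(0)}$ is the trace per unit volume, and we recover \cite[Corollary~5.5]{K}.

\begin{cor}
The gap-labelling group $\tp_*K_0(\Ape)$ contains $(2\pi)^{-d}\det(k_1,\dots,k_d)$ for all $k_1,\dots,k_d\in\Et$.
\end{cor}

\end{document}
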